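\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\kexp}{k^{\mathsf{exp}}}
\DeclareMathOperator{\cost}{\mathsf{cost}}
\DeclareMathOperator{\gap}{\mathsf{gap}}
\DeclareMathOperator{\Var}{Var}

\title{The Optimal Threshold Gap for\\ Local Properties of Random Linear Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The expectation threshold of a monotone property of linear codes in $\F_q^n$ is the best estimate of its threshold dimension that a union bound can provide. Kumar, Li, Mosheiff, and Shavit proved that, for a $b$-local property, this estimate is off by at most $2b+2$ dimensions. They asked whether the error is always $O(1+\log_q b)$, as the Kahn--Kalai theorem for sets would suggest.

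We show that the worst-case error is $b/2+O(1)$ over every alphabet. It is at most $\lfloor b/2\rfloor+6$ for all $q$, and at most $\lceil b/2\rceil$ for $q\ge100$. For every $q$ and every $n\ge2b$, some $b$-local property has error at least $\lceil b/2\rceil-1$. The logarithmic bound is therefore false. For even $b$ and square $q>100$, the worst-case error is exactly $b/2$.

As a consequence, we determine up to an additive constant the dimension lost when transferring local guarantees to pseudorandom ensembles. We also show that, with no locality assumption, the threshold is at most $\frac{1+\sqrt3}{2}$ times the expectation threshold, plus a constant.
\end{abstract}

\section{Introduction}

Many requirements on a code can be refuted by a few codewords. List-decodability is the standard example: a Hamming ball containing too many codewords refutes it. For such \emph{local} properties, one can often locate the dimension at which a random linear code stops meeting the requirement, and then deduce that structured codes meet it at almost the same dimension. Mosheiff, Resch, Ron-Zewi, Silas, and Wootters~\cite{MRRSW20} carried this out for permutation-invariant properties. Levi, Mosheiff, and Shagrithaya~\cite{LMS25} treated properties defined by coordinate-wise linear constraints. Recently, Kumar, Li, Mosheiff, and Shavit~\cite{KLMS26} gave one characterization that applies to all local properties. We determine its accuracy.

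We use the setting of~\cite{KLMS26}. Let $\cP$ be a family of subspaces of $\F_q^n$ that is \emph{increasing}, meaning closed under taking larger subspaces. We always assume that it is \emph{nontrivial}: it contains $\F_q^n$ but not $\{0\}$. Its inclusion-minimal members are its \emph{witnesses}, and $\cP$ is \emph{$b$-local} if every witness has dimension at most $b$. For a decreasing property, all of these notions and those below refer to the complement.

Let $C_k$ be a uniformly random $k$-dimensional subspace of $\F_q^n$, called a \emph{random linear code (RLC)}. The \emph{threshold} of $\cP$ is
$$
k^*(\cP):=\min\{k:\Pr[C_k\in\cP]\ge\tfrac12\}.
$$
By a theorem of Rossman~\cite{Ros20}, the probability moves from near $0$ to near $1$ within $O(1)$ dimensions of this value.

A family $\cA'$ of subspaces is a \emph{cover} of $\cP$ if each witness contains a member of $\cA'$. Its \emph{cost} at dimension $k$ is
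$$
\cost_k(\cA'):=\sum_{U\in\cA'}q^{-(n-k)\dim U}.
$$
The \emph{expectation threshold} $\kexp(\cP)$ is the least $k\in\{0,\ldots,n\}$ at which all covers cost at least $1/2$. The union bound gives $\Pr[C_k\in\cP]\le\cost_k(\cA')$ for every cover, so
$$
\gap(\cP):=k^*(\cP)-\kexp(\cP)\ge0.
$$
The main theorem of~\cite{KLMS26} is that $\gap(\cP)\le2b+2$ for $b$-local $\cP$. The same paper gives a binary property with gap $\log_2b+O(1)$, and asks whether $\gap(\cP)=O(1+\log_qb)$ always holds. To our knowledge, these were the best bounds on either side.

\subsection{Our Contribution}

We show that the largest gap of a $b$-local property is $b/2+O(1)$, with an absolute implied constant. This lowers the leading constant in the upper bound from $2$ to $1/2$, raises the lower bound from logarithmic to linear, and answers the question of~\cite{KLMS26} in the negative. Over large alphabets, our two bounds differ by at most one.

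The upper bound comes with an explicit cover, and its proof uses neither linear programming nor rounding. It also gives a nontrivial estimate for properties that are not local. The lower bound holds over every alphabet and at every rate, including for properties of constant locality.

\subsection{Our Threshold Characterization: Matching Bounds on the Gap}

\begin{theorem}[Threshold characterization]\label{thm:upper}
For every prime power $q$, every nontrivial increasing $b$-local property $\cP$ of linear codes in $\F_q^n$ satisfies
$$
\kexp(\cP)\le k^*(\cP)\le\kexp(\cP)+\lfloor b/2\rfloor+6.
$$
Moreover, there is an absolute constant $b_0$ such that:
\begin{enumerate}
\item[(a)] if $q\ge100$, or if $q\ge4$ and $b\ge b_0$, then $\gap(\cP)\le\lceil b/2\rceil$;
\item[(b)] if $b\ge b_0$, then $\gap(\cP)\le\lfloor b/2\rfloor+2$ for every $q$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Properties with a linear gap]\label{thm:lower}
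Let $q$ be a prime power, $b\ge1$, and $n\ge2b$. There are nontrivial increasing $b$-local properties $\cP$ of linear codes in $\F_q^n$ with each of the following behaviors.
\begin{enumerate}
\item[(a)] $2b-1\le k^*(\cP)\le2b$ and $\gap(\cP)\ge\lceil b/2\rceil-1$.
\item[(b)] If $q\ge9$ is a square: $\gap(\cP)\ge\lfloor b/2\rfloor$.
\item[(c)] If $b\ge3$, for any prescribed integer $k\in[2b,n]$: $k-2\le k^*(\cP)\le k$ and $\gap(\cP)\ge\lceil b/2\rceil-2$.
\end{enumerate}
\end{theorem}

The two theorems together give the following.

\begin{corollary}[The optimal gap]\label{cor:optimal}
For $n\ge2b$, let $G$ be the largest gap of a $b$-local property in $\F_q^n$. Then
$$
\lceil b/2\rceil-1\le G\le\lfloor b/2\rfloor+6.
$$
If $q\ge100$, or if $q\ge4$ and $b\ge b_0$, then $G\in\{\lceil b/2\rceil-1,\lceil b/2\rceil\}$. If in addition $b$ is even and $q\ge9$ is a square, then $G=b/2$.
\end{corollary}

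The remaining uncertainty of one dimension over large alphabets is tied to the cutoff $1/2$ in the definition of $k^*$. For any fixed cutoff in $(1/2,1)$, the worst-case gap is exactly $\lceil b/2\rceil$ for all large $q$ and all $n>2b$ (Proposition~\ref{prop:cutoff}).

For random subsets, Park and Pham~\cite{PP24} proved the conjecture of Kahn and Kalai~\cite{KK07}: the threshold is within a factor $O(\log b)$ of the expectation threshold. Adding one dimension multiplies the density of a code by $q$. Thus, Corollary~\ref{cor:optimal} says that the corresponding factor for subspaces is $q^{b/2+O(1)}$.

The proof in~\cite{KLMS26} follows Friedgut, Kahn, and Shikhelman~\cite{FKS15}. It spends $b+1$ dimensions on a second-moment argument that produces a fractional cover, and another $b+1$ on rounding. For sets, rounding is now known to cost only a constant factor~\cite{OAI26}. Even free rounding would leave $b+1$ in that argument, so we construct the cover differently.

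\paragraph{Proof idea.}
For the lower bound, put a symplectic form on $\F_q^{2b}$ and take the Lagrangian subspaces as witnesses. There are about $q^{b^2/2}$ of them, each of dimension $b$. They are distributed evenly enough that no cover is cheap before the codimension of the code reaches about $b/2$. However, a code contains a Lagrangian only if its orthogonal complement is totally isotropic. This is already unlikely at codimension two.

For the upper bound, fix $k$ just below the threshold, put $m=n-k$, and consider
$$
f(U)=\Pr[C_k\in\cP\mid U\le C_k].
$$
This function is below $1/2$ at the zero subspace and equals $1$ on witnesses. Hence each witness contains a \emph{peak}: a nonzero subspace at which $f$ is noticeably larger than at all of its proper subspaces. The peaks form our cover.

To count the peaks of dimension $a$, we bound the number $N_r$ that contain a common subspace $U$ of dimension $a-r$. If there were too many, planting a random one of them in the code would be statistically close to planting only $U$. This is impossible, since $f$ tells the two experiments apart. A variance calculation turns this observation into roughly $N_r\lesssim q^{m+r-1}N_{r-1}$. Each step pays only for the $r$ dimensions that remain, and the average of $r-1$ over $r=1,\ldots,a$ is $(a-1)/2$. This is the source of the constant $1/2$.

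Several ingredients have precedents. Peaks resemble the sets that boost the probability of a property in Bourgain's appendix to~\cite{Fri99}. Passing to the members of a family that contain a popular subset is central to the work of Alweiss, Lovett, Wu, and Zhang~\cite{ALWZ21}, and Ihringer and Kupavskii~\cite{IK26} developed this method for subspaces. Mossel, Niles-Weed, Sun, and Zadik~\cite{MNSZ22} proved the spread lemma by comparing planted and unplanted models. Our variance calculation groups pairs of subspaces by their intersection, as in~\cite{FKS15,KLMS26}.

\subsection{Properties Beyond Locality}

The bound $2b+2$ says nothing once $b$ is comparable to half the threshold. Our count of peaks remains informative for witnesses of any dimension.

\begin{theorem}[Arbitrary monotone properties]\label{thm:global}
Every nontrivial increasing property $\cP$ satisfies $\gap(\cP)\le(2-\sqrt3)\,k^*(\cP)+11$. Equivalently,
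$$
k^*(\cP)\le\frac{1+\sqrt3}{2}\bigl(\kexp(\cP)+11\bigr).
$$
\end{theorem}

By Theorem~\ref{thm:lower}(a), the factor $\frac{1+\sqrt3}{2}\approx1.366$ cannot be replaced by any number below $4/3$.

\subsection{Reductions to Pseudorandom Code Ensembles}

Following~\cite{KLMS26}, a random code $C\le\F_q^n$ is \emph{$(b,R,\delta)$-conditionally-pseudorandom}, where $R,\delta\in[0,1]$, if some event $\mathcal E$ of probability at least $1-\delta$ satisfies
$$
\Pr[U\le C\text{ and }\mathcal E]\le q^{-n(1-R)\dim U}
\qquad\text{whenever }1\le\dim U\le b.
$$
The reduction in~\cite{KLMS26} transfers RLC guarantees to such codes at a loss of $2b+4$ dimensions. Our theorems give the optimal loss up to an additive constant.

\begin{corollary}[Code reductions]\label{cor:transfer}
Let $\cP$ be a nontrivial decreasing $b$-local property, and let $C$ be $(b,R,\delta)$-conditionally-pseudorandom. For every $t\ge0$,
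$$
nR\le k^*(\cP)-\lfloor b/2\rfloor-7-t
\quad\Longrightarrow\quad
\Pr[C\notin\cP]\le\delta+\tfrac12q^{-t}.
$$
Conversely, for every $q$ and $n\ge2b$, there are such a $\cP$ and such a $C$ with $\delta=0$ and $nR=k^*(\cP)-\lceil b/2\rceil+1$ for which $C\notin\cP$ always.
\end{corollary}

This can be substituted directly into the applications in~\cite{KLMS26}. For binary list decoding of low-bias punctures with list size $L$, the loss becomes $\lfloor L/2\rfloor+9$ in place of $2L+6$. For small-bias hashing with load $L$, the number of extra output symbols becomes $\lfloor L/2\rfloor+8+t$ in place of $2L+5+t$. We prove Corollary~\ref{cor:transfer} in Appendix~\ref{app:transfer}.

\subsection{Open Problems}

\paragraph{Very large witnesses.}
Theorem~\ref{thm:lower} shows that the bound $b/2+O(1)$ is sharp whenever $b\le k^*/2$. For larger $b$, we only place the worst-case gap between $k^*/4-O(1)$ and $(2-\sqrt3)k^*+O(1)$. Does every monotone property have gap at most $k^*/4+O(1)$?

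\paragraph{Ensembles of full dimension.}
The ensemble in the converse part of Corollary~\ref{cor:transfer} has dimension $b$, well below $nR\approx3b/2$. Is a smaller loss possible for ensembles of dimension $nR-O(1)$? Our examples also leave open whether particular properties, such as maximum load in linear hashing, have a small gap.

\section{Proof of the Upper Bounds}\label{sec:upper}

We first construct a cover from peaks and count its members. We then estimate its cost to prove Theorems~\ref{thm:upper} and~\ref{thm:global}.

Write $\binom rd_q$ for the number of $d$-dimensional subspaces of $\F_q^r$, and put $\kappa:=\frac{q+1}{q-1}\le3$. We use the standard estimate
\begin{equation}\label{eq:gauss}
\binom rd_q\le q^{d(r-d)}\Bigl(\frac q{q-1}\Bigr)^d.
\end{equation}

\subsection{A Cover by Peaks}

Fix a nontrivial increasing $b$-local property $\cP$ and an integer $1\le k<n$. Put $m:=n-k$ and $\beta:=\min\{b,k\}$. For $\dim U\le k$, define
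$$
f(U):=\Pr[C_k\in\cP\mid U\le C_k].
$$
We also fix a \emph{penalty}, by which we mean real numbers $0\le\psi_0<\psi_1<\cdots<\psi_\beta\le1$.

\begin{definition}[Peaks]
A subspace $A$ with $1\le\dim A\le\beta$ is a \emph{peak} if
$$
f(A)-f(U)\ge\tfrac12\bigl(\psi_{\dim A}-\psi_{\dim U}\bigr)
\qquad\text{for every }U\le A.
$$
\end{definition}

\begin{lemma}[Witnesses contain peaks]\label{lem:cover}
If $\Pr[C_k\in\cP]<1-\psi_\beta/2$, then every witness of dimension at most $k$ contains a peak.
\end{lemma}

\begin{proof}
Let $W$ be such a witness, so that $\dim W\le\beta$ and $f(W)=1$. Choose $A\le W$ maximizing $f(A)-\psi_{\dim A}/2$. The value at $W$ is at least $1-\psi_\beta/2$. The value at $\{0\}$ is at most $\Pr[C_k\in\cP]$, which is smaller. Hence $A\ne\{0\}$, and maximality gives the inequalities defining a peak.
\end{proof}

For $1\le a\le\beta$, put
$$
E(a):=\sum_{r=1}^a\min\{r-1,\,k-a\}\le\binom a2,
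\qquad
D_a:=\prod_{i=0}^{a-1}(\psi_a-\psi_i)^{-2}.
$$

\begin{proposition}[Counting peaks]\label{prop:count}
There are at most $q^{ma+E(a)}\kappa^aD_a$ peaks of dimension $a$.
\end{proposition}

\begin{proof}
Let $\cB$ be the family of $a$-dimensional peaks, which we may assume is nonempty. Write $\cB(U)$ for the set of its members containing $U$. For $0\le r\le a$, define
$$
N_r:=\max_{\dim U=a-r}|\cB(U)|,
\qquad
M_r:=q^{-mr}N_r.
$$
Thus $N_0=1$ and $N_a=|\cB|$. Put $c:=k-a\ge0$, and for $1\le r\le a$ put
$$
\Lambda_r:=(\psi_a-\psi_{a-r})^{-2}\ge1.
$$
We derive two recursive bounds on $M_r$ and then solve them.

Fix $1\le r\le a$ and a subspace $U$ attaining $N_r$. Until the two recursions are proved, we condition on $U\le C_k$. Then $C_k/U$ is a uniform subspace of dimension $k':=c+r$ in a space of dimension $n':=m+k'$. A fixed $T\ge U$ with $\dim(T/U)=j$ lies in $C_k$ with probability
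$$
p_j=\rho_0\rho_1\cdots\rho_{j-1},
\qquad
\rho_i:=\max\Bigl\{0,\frac{q^{k'}-q^i}{q^{n'}-q^i}\Bigr\}\quad(0\le i<n').
$$
The sequence $\rho_i$ is nonincreasing, and $p_j>0$ for $j\le r$.

\paragraph{A lower bound on the variance.}
Define
$$
X:=\frac1{N_rp_r}\sum_{A\in\cB(U)}\mathbf1_{\{A\le C_k\}},
\qquad
I:=\mathbf1_{\{C_k\in\cP\}}.
$$
We have $\E X=1$ and $\E I=f(U)$. Also, $\E[XI]$ is the average of $f(A)$ over $A\in\cB(U)$. Each such $A$ is a peak containing $U$, so
$$
\operatorname{Cov}(X,I)\ge\tfrac12(\psi_a-\psi_{a-r}).
$$
Since $\Var I\le1/4$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:var-lower}
\Var X\ge1/\Lambda_r.
\end{equation}

\paragraph{An upper bound on the variance.}
Let $A,B\in\cB(U)$, and put $d:=\dim((A\cap B)/U)$. Both lie in $C_k$ with probability $p_{2r-d}$. Monotonicity of $\rho_i$ gives
$$
\frac{p_{2r-d}}{p_r}=\prod_{i=r}^{2r-d-1}\rho_i
\le\prod_{i=d}^{r-1}\rho_i=\frac{p_r}{p_d}.
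$$
The pair $(A,B)$ therefore contributes at most $1/(N_r^2p_d)$ to $\E[X^2]$. Pairs with $d=0$ contribute at most $1$ in total.

For fixed $A$ and $d\ge1$, there are $\binom rd_q$ possible intersections $A\cap B$. Each has dimension $a-(r-d)$, and so lies in at most $N_{r-d}$ members of $\cB$. Hence
\begin{equation}\label{eq:var-upper}
\Var X\le\frac1{N_r}\sum_{d=1}^r\binom rd_q\frac{N_{r-d}}{p_d}.
\end{equation}
Because $r\le k'$, we have
\begin{align*}
\binom rd_q\frac1{p_d}
&=\prod_{i=0}^{d-1}\frac{q^{r-i}-1}{q^{k'-i}-1}\cdot\frac{q^{n'-i}-1}{q^{d-i}-1}\\
&\le\Bigl(q^{r-k'}\cdot q^{n'-d}\cdot\frac q{q-1}\Bigr)^d
=q^{d(m+r-d)}\Bigl(\frac q{q-1}\Bigr)^d.
\end{align*}
Combining this with \eqref{eq:var-lower} and \eqref{eq:var-upper} gives the first recursion:
\begin{equation}\label{eq:rec1}
M_r\le\Lambda_r\sum_{d=1}^r\Bigl(\frac q{q-1}\Bigr)^dq^{d(r-d)}M_{r-d}.
\end{equation}

\paragraph{Double counting.}
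Count the pairs $(T,A)$ with $U<T\le A$, $\dim(T/U)=1$, and $A\in\cB$. This gives $N_r\binom r1_q\le\binom{n'}1_qN_{r-1}$. Since $n'-r=m+c$, we obtain the second recursion:
\begin{equation}\label{eq:rec2}
M_r\le\frac q{q-1}\,q^cM_{r-1}\le\kappa\Lambda_rq^cM_{r-1}.
\end{equation}

\paragraph{Solving the recursions.}
We prove by induction on $r$ that
$$
M_r\le B_r:=\prod_{j=1}^r\kappa\Lambda_jq^{\min\{j-1,c\}}.
$$
This holds for $r=0$. For $r>c+1$, the induction step is \eqref{eq:rec2}.

For $1\le r\le c+1$, use \eqref{eq:rec1}. In this range, the identity $\binom r2=\binom{r-d}2+d(r-d)+\binom d2$ and the bounds $\Lambda_j\ge1$ imply
$$
\Lambda_rq^{d(r-d)}B_{r-d}\le\kappa^{-d}q^{-\binom d2}B_r.
$$
Using $\binom d2\ge d-1$, we conclude that
$$
M_r\le B_r\sum_{d\ge1}\Bigl(\frac q{q+1}\Bigr)^dq^{-(d-1)}
=B_r\sum_{d\ge1}\frac q{(q+1)^d}=B_r.
$$
Finally, $|\cB|=q^{ma}M_a$ and $B_a=q^{E(a)}\kappa^aD_a$.
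\end{proof}

\begin{corollary}[The cost of the cover]\label{cor:cost}
Suppose that $\Pr[C_k\in\cP]<1-\psi_\beta/2$. For every integer $1\le g\le k$, some cover $\cA'$ of $\cP$ satisfies
\begin{equation}\label{eq:cost}
\cost_{k-g}(\cA')\le q^{-g}+\sum_{a=1}^\beta T_a,
\qquad
T_a:=q^{E(a)-ga}\kappa^aD_a.
\end{equation}
The term $q^{-g}$ may be omitted if $b\le k$.
\end{corollary}

\begin{proof}
Take all peaks and, if $b>k$, all subspaces of dimension $k+1$. This is a cover by Lemma~\ref{lem:cover}. By Proposition~\ref{prop:count}, the $a$-dimensional peaks cost at most $T_a$. By \eqref{eq:gauss}, the subspaces of dimension $k+1$ cost
$$
\binom n{k+1}_qq^{-(m+g)(k+1)}\le\Bigl(\frac{q^{-g}}{q-1}\Bigr)^{k+1}\le q^{-g}.\qedhere
$$
\end{proof}

\subsection{From the Cost to the Gap}

To prove $\gap(\cP)\le g$ for a positive integer $g$, we take $k:=k^*(\cP)-1$. If $g>k$, then $\gap(\cP)\le k^*(\cP)\le g$ already, so assume $g\le k$. The hypothesis of Corollary~\ref{cor:cost} holds for every penalty, because $\Pr[C_k\in\cP]<1/2$.

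It now suffices to choose a penalty that makes the right-hand side of \eqref{eq:cost} less than $1/2$. Indeed, costs are nondecreasing in the dimension, so this gives $\kexp(\cP)\ge k-g+1=k^*(\cP)-g$.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Write $g=(b-1)/2+s$. Since $E(a)\le\binom a2$,
\begin{equation}\label{eq:term}
T_a\le(\kappa q^{-s})^a\,q^{-a(b-a)/2}D_a.
\end{equation}

\paragraph{All parameters.}
Take $g=\lfloor b/2\rfloor+6$ and $\psi_a=a/b$. Then $s\ge6$, so $\kappa q^{-s}\le3/64$, and $D_a=(b^a/a!)^2$.

Over positive integers, $b^22^{-b/2}$ attains its maximum $9/2$ at $b=6$. Therefore
$$
q^{-a(b-a)/2}D_a\le\frac{(9/2)^a\,2^{a^2/2}}{(a!)^2}.
$$
For $a=1,\ldots,5$, the right-hand side is less than $6.4,\,21,\,58,\,183,\,743$, respectively, and hence less than $6.4^a$. Thus $T_a\le0.3^a$ for $a\le5$.

For $a\ge6$, use $b^a/a!\le e^b$ and $e^2<8$ to get
$$
q^{-a(b-a)/2}D_a\le8^{-(b-a)}e^{2b}\le e^{2a}.
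$$
Thus $T_a\le(3e^2/64)^a\le0.35^a$. The total in \eqref{eq:cost} is at most
$$
\frac1{64}+\frac{0.3}{0.7}+\frac{0.35^6}{0.65}<0.45.
$$

\paragraph{Large alphabets.}
Let $q\ge100$. Take $g=\lceil b/2\rceil$, so that $s\ge1/2$, and again take $\psi_a=a/b$. The inequality $a!\ge e(a/e)^a$ gives $D_a\le e^{-2}(eb/a)^{2a}$. Moreover,
$$
(b/a)^2\le(1+b-a)^2\le4^{b-a}\le q^{(b-a)/2}.
$$
Substituting into \eqref{eq:term} yields
\begin{equation}\label{eq:large-q}
T_a\le e^{-2}\bigl(e^2\kappa q^{-1/2}\bigr)^a\le e^{-2}\,0.76^a.
\end{equation}
The total is at most $0.01+e^{-2}\cdot0.76/0.24<0.44$.

\paragraph{Large locality.}
Take either $g=\lceil b/2\rceil$ with $q\ge4$, or $g=\lfloor b/2\rfloor+2$ with any $q$. In the first case $s\ge1/2$, and in the second $s\ge2$. In both, $\kappa q^{-s}\le5/6$.

Choose $\psi_a=2^{-(b-a)/8}$. Then $\psi_a-\psi_{a-r}=2^{-(b-a)/8}(1-2^{-r/8})$, so
$$
D_a\le K\,2^{a(b-a)/4},
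\qquad
K:=\prod_{r\ge1}(1-2^{-r/8})^{-2}<\infty.
$$
By \eqref{eq:term},
$$
T_a\le K(5/6)^a2^{-(b-a)/4}\le K\cdot0.85^b.
$$
The total is at most $2^{-b/2}+Kb\cdot0.85^b$. This is less than $1/2$ once $b$ exceeds an absolute constant, which completes the proof of (a) and (b).
\end{proof}

\begin{remark}[Small locality]
We have $\lfloor b/2\rfloor+6<2b+2$ for $b\ge3$. For $b=1$ and $b=2$, take $\psi_a=a/b$ with $g=3$ and $g=5$, respectively. Here $b\le g\le k$, and the costs are at most $3/8$ and $3/8+9/128$. So the gaps are at most $3$ and $5$, and the bound $2b+2$ is improved for every $b$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Every property is $n$-local, so we may take $b=n$ and $\beta=k$. Put
$$
\gamma:=2-\sqrt3>\tfrac14,
\qquad
g:=\lceil\gamma k\rceil+10,
\qquad
\psi_a:=a/k.
$$
Fix $1\le a\le k$ and write $y:=k/a$. As above, $D_a\le e^{-2}(ey)^{2a}$. Hence
$$
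T_a\le e^{-2}\bigl(3e^22^{-10}\cdot y^2q^{E(a)/a-\gamma k}\bigr)^a.
$$
We claim that $y^2q^{E(a)/a-\gamma k}\le26$.

If $a>k/2$, put $c:=k-a$. Then $E(a)=\binom c2+c(a-c)\le ca-c^2/2$. By the inequality of arithmetic and geometric means,
$$
\frac{E(a)}a\le2k-\frac{3a}2-\frac{k^2}{2a}\le\gamma k.
$$
The claim follows since $y^2<4$.

If $a\le k/2$, then $\gamma k-E(a)/a\ge k/4-a/2\ge(y-2)/4$. The function $y^22^{-(y-2)/4}$ is maximized at $y=8/\ln2$, where it is less than $26$. The claim follows again.

Thus $T_a\le e^{-2}\,0.57^a$, and the total in \eqref{eq:cost} is less than $0.2$. We conclude that $\gap(\cP)\le g\le\gamma k^*(\cP)+11$.
\end{proof}

\section{From Polar Spaces to Properties with a Linear Gap}\label{sec:lower}

We build our examples from the maximal isotropic subspaces of a form on a small space $V_0$, and then lift them to $\F_q^n$.

\subsection{Generators of Polar Spaces}

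Let $V_0$ be an $N$-dimensional space over $\F_q$ with a nondegenerate form of one of the following types. Each type has a parameter $\epsilon$.
\begin{center}
\begin{tabular}{lcc}
Form & $N$ & $\epsilon$\\\hline
symplectic & $2b$ & $1$\\
Hermitian ($q$ a square) & $2b$ & $1/2$\\
parabolic quadratic & $2b+1$ & $1$
\end{tabular}
\end{center}
Call a subspace \emph{isotropic} if the form vanishes identically on it. The maximal isotropic subspaces are the \emph{generators}. We use the following classical facts (see~\cite[Section~9.4]{BCN89}).

Every generator has dimension $b$. An isotropic subspace of dimension $u$, where $0\le u\le b$, lies in exactly
$$
\prod_{i=0}^{b-u-1}(q^{i+\epsilon}+1)
$$
generators. There are $(q^{b-1+\epsilon}+1)(q^b-1)/(q-1)$ isotropic subspaces of dimension one.

Put $\sigma:=\epsilon+(b-1)/2$, and let $L$ be a uniformly random generator. For an isotropic $U$ of dimension $u$, the count above gives
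\begin{equation}\label{eq:spread}
\Pr[U\le L]=\prod_{i=b-u}^{b-1}\frac1{q^{i+\epsilon}+1}
\le q^{-u(\epsilon+(2b-u-1)/2)}\le q^{-\sigma u}.
\end{equation}
For any other $U$, the probability is zero.

Let $\alpha_j$ be the probability that a uniformly random subspace of codimension $j$ in $V_0$ contains a generator. This is nonincreasing in $j$. In the symplectic and Hermitian cases, every generator equals its orthogonal complement. So a subspace $H$ contains a generator exactly when $H^\perp$ is isotropic, and $\alpha_j$ is the probability that a random $j$-dimensional subspace is isotropic.

Choosing basis vectors one at a time, we find in the symplectic case that
\begin{equation}\label{eq:symplectic}
\alpha_1=1,
\qquad
\alpha_2=\frac{q^{N-1}-q}{q^N-q}<\frac1q,
\qquad
\alpha_3=\alpha_2\,\frac{q^{N-2}-q^2}{q^N-q^2}<\frac1{q^3},
\end{equation}
where the last formula is for $b\ge2$. In the Hermitian case with $q\ge9$,
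\begin{equation}\label{eq:hermitian}
\alpha_1=\frac{q^{b-1/2}+1}{q^b+1}\le q^{-1/2}+q^{-b}\le\frac49.
\end{equation}

\subsection{Lifting to Arbitrary Length and Rate}

Let $N\le k\le n$. Embed $V_0$ in $\F_q^n$, and choose $V'=V_0\oplus V_1\le\F_q^n$ with $\dim V_1=n-k$. Thus $V'$ has codimension $k-N$. Let $\pi:V'\to V_0$ be the projection with kernel $V_1$, and define
$$
\cP_k:=\{C\le\F_q^n:\pi(C\cap V')\text{ contains a generator}\}.
$$
This property is nontrivial and increasing. It is $b$-local, because we can lift a basis of the generator to $C\cap V'$.

\begin{lemma}[Thresholds of the lifted property]\label{lem:lift}
The property $\cP_k$ satisfies the following.
\begin{enumerate}
\item[(i)] There is a random witness $A$ with $\Pr[U\le A]\le q^{-(n-k+\sigma)\dim U}$ for all $U\le\F_q^n$. Consequently, $\kexp(\cP_k)\le k-\lfloor\sigma\rfloor$.
\item[(ii)] For $0\le j\le N$, we have $\Pr[C_{k-j}\in\cP_k]\le\alpha_j+q^{j-N}$. If $k=N$, the second term may be omitted.
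\item[(iii)] If $\alpha_1=1$, then $k^*(\cP_k)\le k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose a uniform generator $L$ and a uniform linear map $L\to V_1$, and let $A\le V'$ be its graph. Then $A$ is a witness. The containment $U\le A$ is impossible unless $U\le V'$ and $\pi$ is injective on $U$. In that case, it requires that $\pi(U)\le L$ and that the map take prescribed values on $\pi(U)$. By \eqref{eq:spread}, this has probability at most $q^{-\sigma\dim U}q^{-(n-k)\dim U}$.

Every realization of $A$ contains a member of any given cover $\cA'$. Therefore
$$
1\le\sum_{U\in\cA'}\Pr[U\le A]\le\cost_{k-\lfloor\sigma\rfloor}(\cA').
$$

(ii) Write $C=C_{k-j}$. Each automorphism of $V_0$ extends to an automorphism of $\F_q^n$ preserving $V_1$. Hence $\pi(C\cap V')$ is uniform conditional on its dimension.

That dimension is at most $N-j$ whenever $C+V'=\F_q^n$, which always holds if $k=N$. Otherwise, $C$ lies in one of the fewer than $q^{k-N}$ hyperplanes containing $V'$. Each of these contains $C$ with probability at most $q^{-(k-j)}$. The claim follows from the union bound and the monotonicity of $\alpha_j$.

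(iii) The space $C_k\cap V'$ has dimension at least $N$, and it is uniform in $V'$ conditional on its dimension. If $C_k\notin\cP_k$, then $\pi(C_k\cap V')$ lies in a subspace of codimension two in $V_0$. By \eqref{eq:gauss}, this has probability at most
$$
\binom N2_qq^{-2N}\le q^{-4}\Bigl(\frac q{q-1}\Bigr)^2\le\frac14.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For (a) and (c), use the symplectic form, for which $\lfloor\sigma\rfloor=\lceil b/2\rceil$. Parts (i) and (iii) of Lemma~\ref{lem:lift} give
$$
\kexp(\cP_k)\le k-\lceil b/2\rceil,
\qquad
k^*(\cP_k)\le k.
$$
When $k=2b$, part (ii) and \eqref{eq:symplectic} give $\Pr[C_{k-2}\in\cP_k]<1/2$. Thus $k^*(\cP_k)\ge2b-1$, proving (a). For general $k$ and $b\ge3$, they give
$$
\Pr[C_{k-3}\in\cP_k]\le q^{-3}+q^{3-2b}\le\tfrac14.
$$
Thus $k^*(\cP_k)\ge k-2$, proving (c).

For (b), use the Hermitian form and $k=2b$. Here $\sigma=b/2$, so $\kexp(\cP_k)\le2b-\lfloor b/2\rfloor$. Part (ii) and \eqref{eq:hermitian} give $k^*(\cP_k)\ge2b$.
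\end{proof}

\begin{remark}[Coordinate symmetry does not help]
Take $n=2b$ and the Hermitian form $\sum_ix_iy_i^{\sqrt q}$. The property in (b) is then that of containing a Hermitian self-dual code. It is invariant under coordinate permutations, so the logarithmic bound fails even for row-symmetric properties.
\end{remark}

\appendix

\section{Proof of Corollary~\ref{cor:transfer}: Code Reductions}\label{app:transfer}

\begin{proof}
The first part is the union-bound argument of~\cite{KLMS26}, with Theorem~\ref{thm:upper} as its input. Put $d:=k^*(\cP)-\lfloor b/2\rfloor-7$. Then $0\le nR+t\le d<\kexp(\cP)$. Hence the complement of $\cP$ has a cover $\cA'$ with $\cost_d(\cA')<1/2$.

This cover does not contain $\{0\}$, and we may delete its members of dimension greater than $b$. It follows that
$$
\Pr[C\notin\cP]
\le\delta+\sum_{U\in\cA'}q^{-(n-d+t)\dim U}
\le\delta+q^{-t}\cost_d(\cA')
\le\delta+\tfrac12q^{-t}.
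$$

For the converse, let $\cP$ be the complement of the symplectic property $\cP_{2b}$, and let $C$ be the random witness from Lemma~\ref{lem:lift}(i). Then $C\notin\cP$ always. The containment bounds hold with $\delta=0$ whenever $nR\ge2b-\lceil b/2\rceil$. Since $2b-1\le k^*(\cP)\le2b\le n$, the choice $nR=k^*(\cP)-\lceil b/2\rceil+1$ meets this condition and has $R\in[0,1]$.
\end{proof}

\section{The Exact Gap for Cutoffs above One Half}

For $\theta\in(1/2,1)$, let $k^*_\theta(\cP)$ be the least $k$ with $\Pr[C_k\in\cP]\ge\theta$.

\begin{proposition}[Exact gap]\label{prop:cutoff}
For each $\theta\in(1/2,1)$, there is a $q_0$ such that the following holds for all prime powers $q\ge q_0$, all $b\ge1$, and all $n>2b$. The maximum of $k^*_\theta(\cP)-\kexp(\cP)$ over nontrivial increasing $b$-local properties in $\F_q^n$ equals $\lceil b/2\rceil$.
\end{proposition}

\begin{proof}
For the upper bound, put $k:=k^*_\theta(\cP)-1$ and $g:=\lceil b/2\rceil$. As before, we may assume $g\le k$. Use the penalty $\psi_a=2(1-\theta)a/b$. Then $\Pr[C_k\in\cP]<\theta\le1-\psi_\beta/2$, so Corollary~\ref{cor:cost} applies.

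Compared with the penalty $a/b$, this multiplies $D_a$ by $(2-2\theta)^{-2a}$. For $q\ge100$, the first inequality in \eqref{eq:large-q} therefore becomes
$$
T_a\le e^{-2}\Bigl(\frac{e^2\kappa}{4(1-\theta)^2\sqrt q}\Bigr)^a.
$$
The total in \eqref{eq:cost} tends to zero as $q\to\infty$, uniformly in $b$ and $n$. For large $q$, we thus have $\kexp(\cP)\ge k^*_\theta(\cP)-g$.

For the lower bound, use the parabolic form and $k=N=2b+1$. Exactly $q^b(q^b-1)/2$ hyperplanes of $V_0$ are elliptic, meaning that the restricted form is nondegenerate of Witt index $b-1$ (see~\cite[Chapter~1]{HT16}). These hyperplanes contain no generator. Hence
$$
\alpha_1\le1-\frac{q^b(q^b-1)(q-1)}{2(q^{2b+1}-1)}
\le1-\frac12\Bigl(1-\frac1q\Bigr)^2
\le\frac12+\frac1q,
$$
which is less than $\theta$ for large $q$. Lemma~\ref{lem:lift} now gives $k^*_\theta(\cP_N)\ge N$ and $\kexp(\cP_N)\le N-\lceil b/2\rceil$.
\end{proof}

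\end{document}
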